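\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,booktabs,hyperref}
\setlist{noitemsep,topsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbf T}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\V}{\mathbf V}
\newcommand{\B}{\mathbf B}
\newcommand{\g}{\mathfrak g}
\newcommand{\GG}{\mathfrak G}
\newcommand{\OO}{\mathfrak O}
\newcommand{\bO}{\bar{\mathfrak O}}
\newcommand{\St}{\mathcal S}
\newcommand{\bS}{\bar{\mathcal S}}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
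\newcommand{\CK}{\mathcal K}
\newcommand{\CP}{\mathcal P}
\newcommand{\CV}{\mathcal V}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\FF}{\mathscr F}
\newcommand{\hD}{\hat{\mathscr D}}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\dd}{\mathrm d}
\newcommand{\DD}{\mathrm D}
\newcommand{\eps}{\varepsilon}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A gauge group and a Polish orbit space\\ for stochastic Yang--Mills--Higgs in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a state space $\bS$ for the Yang--Mills--Higgs (YMH) Langevin dynamic on $\T^3$ on which gauge equivalence is the orbit relation of a group. This answers a question of Chandra, Chevyrev, Hairer and Shen, whose state space $\St$ embeds densely into $\bS$. The group consists of gauge transformations of H\"older regularity just below $\frac12$, and its action is continuous and proper. The orbit space is Polish, and its bounded and compact sets are characterised by the curvature of the YMH heat flow. The Markov process on gauge orbits extends to this space, its law is continuous in the starting point, and it can explode only if a curvature norm diverges. We also prove that, unless the Lie algebra acts trivially on the fields, $\St$ itself carries no such group action.
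\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article concerns the space in which the Langevin dynamic of the Yang--Mills--Higgs (YMH) model on $\T^3=\R^3/\mathbf Z^3$ evolves. Let $G$ be a compact Lie group with Lie algebra $\g$, and let $\V$ be a finite-dimensional orthogonal representation of $G$, possibly $\{0\}$. A smooth configuration is a map $X=(A,\Phi)$ from $\T^3$ to $E=\g^3\oplus\V$. The group $\GG^\infty=\CC^\infty(\T^3,G)$ acts on the left by
\begin{equation}\label{e:action}
X^g=\big(gAg^{-1}-(\dd g)g^{-1},\,g\Phi\big)\;.
\end{equation}
In the notation of Section~\ref{sec:notation}, the dynamic is the $\eps\downarrow0$ limit of
\begin{equation}\label{e:SYMH}
\partial_tX=\Delta X+X\partial X+X^3+C^\eps X+\xi^\eps\;,
\end{equation}
where $\xi^\eps$ is a mollified space-time white noise and $C^\eps$ is a counterterm.

Chandra, Chevyrev, Hairer and Shen \cite{CCHS24} showed that this limit exists locally in time in a nonlinear metric space $\St$ of distributions of regularity $\eta<-\frac12$. They extended gauge equivalence to a relation $\sim$ on $\St$ and proved that, for the right counterterm, the dynamic induces a Markov process on $\OO=\St/{\sim}$. The relation $\sim$ is defined indirectly: two distributions are equivalent if their deterministic YMH flows are. A gauge transformation between them has in general only regularity $1+\eta<\frac12$, for which the products in \eqref{e:action} have no classical meaning. No group was therefore available, and $\OO$ was only shown to be separable and completely Hausdorff.

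It is asked in \cite[Sec.~1.2]{CCHS24} whether the construction can be changed so that $\sim$ is the orbit relation of a topological group which contains $\GG^\infty$ densely and has closed orbits. The authors also state their suspicion that there is no such group for $\St$ as they define it. We answer the question affirmatively, confirm the suspicion, and use the new space to strengthen their results on the dynamic.

\subsection{Outline of the paper}

Section~\ref{sec:state} contains the construction of $\bS$ and of the group action. The points of $\bS$ are solutions to the deterministic flow with a prescribed rate of blow-up at time zero, and they are not required to have an initial value. Section~\ref{sec:orbits} identifies the orbit space. Section~\ref{sec:nogo} shows that points without an initial value cannot be avoided.

The remaining sections are probabilistic. Section~\ref{sec:SHE} bounds products of the stochastic heat equation with a point of $\bS$. In Section~\ref{sec:SYMH} we use these bounds to solve \eqref{e:SYMH} from such a point, by expanding around the nonlinear flow. Section~\ref{sec:Markov} treats the process on orbits. Appendix~\ref{app:Bernstein} proves a gauge-invariant derivative estimate.

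\subsection{Related works and open problems}

In two dimensions, a gauge group and a Polish orbit space were found in \cite{CCHS22}. This was extended to include a Higgs field in \cite{BCHZ26}, where the 2D YMH measure is constructed. Both works use line integrals of the connection, which do not exist in three dimensions. In three dimensions, Chevyrev and Shen \cite{CS26} refined the norms of \cite{CCHS24} and proved that the gauge covariant counterterm is unique. The absence of a canonical gauge group is listed as an open problem by Chevyrev, Klose and Mohamed \cite{CKM26}, who prove a rough Uhlenbeck theorem in two dimensions and ask how one should be formulated in three. Theorem~\ref{thm:orbits}(ii)--(iii) below is such a statement, at the regularity of the 3D dynamic.

Several of our tools come from earlier work. Regarding a solution to the Yang--Mills flow on $(0,\infty)$ as a generalised connection is due to Charalambous and Gross \cite{CG13} and to Cao and Chatterjee \cite{CC23,CC24}. The set $\CZ$ below is the YMH version of the state space of \cite{CC24}, which is given there the topology of regularised Wilson loops, together with a tightness criterion based on \cite{Uhl82}. For data in $H^{1/2}$, Gross \cite{Gro16,Gro17} studied spaces of flows modulo a matching gauge group, using the ODE that removes the DeTurck term. The equation \eqref{e:h} that defines our action appears in \cite[Sec.~2.5]{CCHS24}, where it is used to estimate gauge transformations of regularity above $\frac12$. The use of the caloric gauge in Section~\ref{sec:orbits}, including the improved bound on the divergence, follows an idea of Oh and Tataru \cite{Oh14,OT22}. The example in Section~\ref{sec:nogo} is a divergent L\'evy area in the spirit of Lyons \cite{Lyo91}; see \cite{Che22} for a related obstruction to linear state spaces. We take renormalisation and gauge covariance in law from \cite{CCHS24}.

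We do not prove non-explosion or the existence of an invariant measure. We also do not decide whether the quotient topology of $\St/{\sim}$ itself is metrisable.

\subsection{Notation and conventions}\label{sec:notation}

We realise $G$ as a group of orthogonal matrices, fix an invariant inner product on $\g$, and sum over repeated indices. We write $\CP_t=e^{t\Delta}$, $\CC^\alpha$ for the H\"older--Besov spaces, and $\CC^{0,\alpha}$ for the closure of smooth functions in $\CC^\alpha$. Throughout,
\[
\eta\in(-1,0)\;,\qquad\sigma=-\eta/2\;,\qquad\nu=1+\eta=1-2\sigma\;,
\]
and $\GG$ is the closure of $\GG^\infty$ in $\CC^\nu(\T^3,G)$. It is a Polish group. Implicit constants may depend on $G$, $\V$ and the exponents; further dependence is shown by a subscript.

Define $\B\colon\V\otimes\V\to\g$ by $\langle\B(u\otimes v),H\rangle=\langle u,Hv\rangle$, and set
\begin{align*}
X\partial\bar X&=\big(([A_j,2\partial_j\bar A_i-\partial_i\bar A_j]-\B(\partial_i\bar\Phi\otimes\Phi))_{i},\;2A_j\partial_j\bar\Phi\big)\;,\\
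Q(X)&=\big(([A_j,[A_j,A_i]]-\B(A_i\Phi\otimes\Phi))_{i},\;A_jA_j\Phi\big)\;,
\end{align*}
as well as $X^3=Q(X)-(0,|\Phi|^2\Phi)$ and $X\diamond\bar X=X\partial\bar X+\bar X\partial X$. With $\DD_i=\partial_i+A_i$ the covariant derivative, $F=F_A$ the curvature and $\vartheta$ a $\g$-valued function, let
\[
\CV(X)=\big((\DD_jF_{ji}-\B(\DD_i\Phi\otimes\Phi))_i,\;\DD_j\DD_j\Phi\big)\;,\qquad
\dd_X\vartheta=(\dd\vartheta+[A,\vartheta],\,-\vartheta\Phi)\;.
\]
We denote by $\CE_t$ the flow of $\partial_tX=\CV(X)$, and by $\CF_t$ the flow with DeTurck term,
\begin{equation}\label{e:flow}
\partial_tX=\CV(X)+\dd_X(\dv A)=\Delta X+X\partial X+Q(X)\;.
\end{equation}
For smooth data, $\CE$ has unique global solutions and commutes with $\GG^\infty$, and $\CF_tX$ is gauge equivalent to $\CE_tX$ while it exists; see \cite{HT04} and \cite[App.~B]{CCHS24}. Thus $\CE$ acts on the set $\OO^\infty$ of smooth orbits $[X]$. We write $\CZ$ for the set of maps $z\colon(0,\infty)\to\OO^\infty$ with $z_{t+s}=\CE_sz_t$.

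Whenever $\St$ is mentioned, $(\eta,\beta,\delta,\alpha,\theta)$ are chosen as at the start of \cite[Sec.~5]{CCHS24}, where $\eta$ is close to $-\frac12$; we take $\eta\in(-\frac35,-\frac12)$. In particular $\alpha\in(0,\frac12)$, $\theta>0$, $\delta\in(\frac34,1)$, $\beta\in(-\frac12,0)$ and
\begin{equation}\label{e:param}
\hat\beta:=\beta+2(1-\delta)\in(-\tfrac12,\eta+\tfrac12)\;,\qquad\eta+\hat\beta>-1\;.
\end{equation}
With $\mathcal N_t(X)=\CP_tX\otimes\nabla\CP_tX$, the space $\St$ is the closure of smooth functions under
\begin{align*}
\Sigma(X,\bar X)&=\Theta(X,\bar X)+\sup_{t<1}\sup_{|\ell|<t^\theta}|\ell|^{-\alpha}\Big|\int_\ell\CP_t(A-\bar A)\Big|\;,\\
\Theta(X,\bar X)&=|X-\bar X|_{\CC^\eta}+\sup_{t<1}t^\delta|\mathcal N_t(X)-\mathcal N_t(\bar X)|_{\CC^\beta}\;,
\end{align*}
where $\ell$ runs over line segments of length at most $\frac14$. We write $\Theta(X)=\Theta(X,0)$.

For a separable metric space $M$, let $M^\sol$ be the space of continuous paths $f\colon[0,T_f)\to M$ which, if $T_f<\infty$, eventually leave every bounded set and are then sent to a cemetery state \cite[Sec.~1.5.1]{CCHS22}. It is separable and metrisable, and $f_n\to f$ means uniform convergence on $[0,T]$ for every $T<T_f$.

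We use the following results of \cite{CCHS24}. Two further inputs are recalled in Sections~\ref{sec:SYMH} and~\ref{sec:Markov}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For $X\in\St$, equation \eqref{e:flow} has a unique local mild solution with $|\nabla^k(\CF_tX-\CP_tX)|_\infty\lesssim_Xt^{(\hat\beta-k)/2}$ for $k=0,1$. This difference is locally Lipschitz in $X$ for these weighted norms, and $\CF_tX\to X$ in $\CC^\eta$ as $t\to0$ (Prop.~2.9).
\item\label{S2} Every $g\in\GG^\infty$ acts continuously on $\St$ (Prop.~2.28). Addition is continuous from $\St\times\CC^{0,\hat\beta}$ to $\St$ (Lemmas~2.25 and~2.35). A distribution $X$ lies in $\St$ if $\Sigma(X,0)$ is finite for some exponents $\bar\eta>\eta$, $\bar\delta<\delta$, $\bar\alpha>\alpha$ and the same $\beta,\theta$ (Prop.~2.57).
\item\label{S3} The solution to $(\partial_t-\Delta)\Psi=\xi$, $\Psi_0=0$, is continuous in $\St$, and $\sup_{t\le1}|\Psi_t|_{\CC^\eta}$ has all moments (Props.~3.2 and~3.7, Cor.~3.15).
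\item\label{S4} With the gauge covariant counterterm, the solutions to \eqref{e:SYMH} from $X\in\St$ converge in probability in $\St^\sol$ to an adapted process $\Lambda(X)$. It is continuous in probability in $X$ and has the flow property at stopping times (Thm.~1.7, Lem.~C.1, Sec.~7).
\end{enumerate}
We write $\Lambda_{s,t}$ for the solution map started at time $s$, and $(\FF_t)$ for the filtration of the noise with its usual augmentation.

\subsection{Main theorems}

Let $\bS$ be the set of maximal smooth solutions $x=(x_t)_{0<t<T_x}$ to \eqref{e:flow} such that $t^\sigma|x_t|_\infty\to0$ as $t\to0$. If \eqref{e:flow} were the heat equation, this would be a description of $\CC^{0,\eta}$. We identify a smooth configuration $X$ with $\CF(X)\in\bS$. Define $\pi\colon\bS\to\CZ$ by $(\pi x)_t=[\CE_{t-s}x_s]$, which does not depend on $s<t\wedge T_x$, and write $x\sim y$ if $\pi x=\pi y$. On $\St$ this is the relation of \cite[Def.~2.11]{CCHS24}.

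\begin{theorem}[State space and gauge group]\label{thm:state}
For every $\eta\in(-1,0)$ there is a complete separable metric $d$ on $\bS$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Smooth configurations are dense. For the exponents of Section~\ref{sec:notation}, $X\mapsto\CF(X)$ is a continuous injection of $\St$ into $\bS$.
\item The action \eqref{e:action} extends uniquely to a jointly continuous action of $\GG$ on $\bS$.
\item One has $x\sim y$ if and only if $y=x^g$ for some $g\in\GG$.
\item The action is proper: if $x^n$ and $(x^n)^{g_n}$ converge, then $g_n$ has a subsequence converging in $\GG$. In particular, orbits are closed. Moreover $|g|_{\CC^\nu}\lesssim(1+d(x,0)+d(x^g,0))^{\nu/2}$.
\end{enumerate}
\end{theorem}

To describe the quotient, put $\dist([X],[Y])=\inf_{g\in\GG^\infty}|X^g-Y|_\infty$ on $\OO^\infty$. For $z,z'\in\CZ$, let
\[
D(z,z')=\sup_{t\le1}t^\sigma\dist(z_t,z'_t)\;,\qquad
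\CK_t(z)=t^\sigma\big(|\Phi|_\infty+t^{1/2}|F_A|_\infty\big)\;,\quad(A,\Phi)\in z_t\;,
\]
and let $\bO$ be the set of $z\in\CZ$ for which $t^\sigma\dist(z_t,[0])\to0$ as $t\to0$.

\begin{theorem}[Orbit space]\label{thm:orbits}
Let $\eta\in(-1,0)$.
\begin{enumerate}[label=(\roman*)]
\item $(\bO,D)$ is a complete separable metric space, and $\pi$ induces a homeomorphism from $\bS/\GG$, with the quotient topology, onto $\bO$.
\item An element $z\in\CZ$ lies in $\bO$ if and only if $\CK_t(z)\to0$ as $t\to0$. A set $K\subset\bO$ is bounded if and only if $\sup_{z\in K}\sup_{t\le1}\CK_t(z)<\infty$. It is relatively compact if and only if, in addition, $\sup_{z\in K}\CK_t(z)\to0$ as $t\to0$.
\item Every bounded (resp.\ relatively compact) subset of $\bO$ is the image under $\pi$ of a bounded (resp.\ relatively compact) subset of $\bS$.
\end{enumerate}
\end{theorem}

A point of $\bS$ need not converge to a distribution as $t\to0$. The next result shows that such points are present as soon as one asks for a gauge group.

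\begin{theorem}[No gauge group on $\St$]\label{thm:nogo}
Suppose that $\g$ is non-Abelian or acts non-trivially on $\V$. Let $\St\subset\St'\subset\bS$ and let $\Gamma$ be a topological group containing $\GG^\infty$ as a dense subgroup. Suppose that the action of $\GG^\infty$ extends to an action of $\Gamma$ on $\St'$ whose orbits are the classes of $\sim$, and that $\gamma\mapsto\gamma\cdot x$ is continuous into $\bS$ for every $x\in\St'$. Then $\St'$ contains a point $y$ for which $\int_{\T^3}y_t$ is unbounded as $t\to0$. In particular $\St'\ne\St$.
\end{theorem}

Finally we turn to the dynamic. We identify $\OO$ with the dense subset $\pi(\St)$ of $\bO$.

\begin{theorem}[Markov process]\label{thm:Markov}
Take the exponents of Section~\ref{sec:notation}.
\begin{enumerate}[label=(\roman*)]
\item $\Lambda$ extends uniquely to a map from $\bS$ to $\bS^\sol$-valued random variables which is continuous in probability. The process $\Lambda(x)$ is adapted, and $\Lambda_s(x)\in\St$ and $\Lambda_t(x)=\Lambda_{s,t}(\Lambda_s(x))$ for $0<s\le t$ before explosion.
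\item There is a unique weakly continuous family $(\P^z)_{z\in\bO}$ of probability measures on $\bO^\sol$ such that, for $z\in\OO$, $\P^z$ is the law of the process of \cite[Thm.~7.5]{CCHS24}. It defines a strong Markov process $Z$, which lies in $\OO$ at all positive times before its explosion time $T^*$.
\item Almost surely on $\{T^*<\infty\}$, one has $\lim_{t\uparrow T^*}\sup_{s\le1}\CK_s(Z(t))=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{CCHS24}, explosion is expressed through an infimum, over all representatives of an orbit, of a metric stronger than $\Sigma$. Part~(iii) replaces this by the local observables $|F_A|$ and $|\Phi|$ along the flow. If explosion could be excluded for all starting points, then $Z$ would be a Feller process on a Polish space. By Theorem~\ref{thm:orbits}(ii) and the Krylov--Bogoliubov theorem, an invariant measure would then exist as soon as $\sup_{s\le1}s^{-\kappa}\CK_s(Z(t))$ is tight over $t\ge1$ for some $\kappa>0$.
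\end{remark}

\section{State space and gauge group}\label{sec:state}

In this section we prove Theorem~\ref{thm:state}. Part~(i) is Proposition~\ref{prop:space}, part~(ii) is Proposition~\ref{prop:action}, and parts (iii)--(iv) are shown in Section~\ref{sec:recover}.

\subsection{The space of flows}

The only input on \eqref{e:flow} that we need is its local theory for bounded data.

\begin{lemma}\label{lem:Linfty}
There is $c_0\in(0,1]$ such that, for smooth $X,Y$ with $|X|_\infty,|Y|_\infty\le M$, both flows exist on $[0,c_0M^{-2}]$ and satisfy there $|\nabla^k(\CF_tX-\CF_tY)|_\infty\lesssim_kt^{-k/2}|X-Y|_\infty$ for all $k\ge0$.
\end{lemma}

\begin{proof}
On a ball of radius $CM$ for the norm $\sup_{t\le T}(|X_t|_\infty+t^{1/2}|\nabla X_t|_\infty)$, the Duhamel map has Lipschitz constant $\lesssim T^{1/2}M+TM^2$. This gives $k\le1$. Larger $k$ follow from interior parabolic estimates at scale $\sqrt t$.
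\end{proof}

For $x\in\bS$, write $\|x\|_T=\sup_{t\le T}t^\sigma|x_t|_\infty$. We say that $x^n\to x$ if $\|x^n-x\|_T\to0$ for some $T<T_x$. By Lemma~\ref{lem:Linfty}, this then holds for every $T<T_x$. The function $T\mapsto T^{\nu/2}(1+\|x\|_T)$ increases strictly and continuously from $0$ to $\infty$ on $(0,T_x)$. Let $\tau(x)\le1$ be the time at which it equals $(c_0/2)^{1/2}$, and let $N(x)=1/\tau(x)$.

Since $t|x_t|_\infty^2\le c_0/2$ for $t\le\tau(x)$, Lemma~\ref{lem:Linfty} gives $T_x>3\tau(x)$ and $\|x\|_{3\tau(x)}\lesssim N(x)^{\nu/2}$. Applying it from time $t/2$, and using the equation for time derivatives, we also get
\begin{equation}\label{e:deriv}
t^{\sigma+j+k/2}|\partial_t^j\nabla^k(x_t-y_t)|_\infty\lesssim_{j,k}\|x-y\|_t\;,\qquad t\le\tau(x)\wedge\tau(y)\;.
\end{equation}
We may take $y=0$ here, since $\tau(x)\le\tau(0)$.

\begin{definition}
Fix a continuous $\chi\colon\R_+\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
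\[
d(x,y)=|N(x)-N(y)|+\sup_{t>0}t^\sigma\big|\chi(tN(x))x_t-\chi(tN(y))y_t\big|_\infty\;.
\]
\end{definition}

\begin{proposition}\label{prop:space}
The metric $d$ induces the above convergence, it is complete and separable, and Theorem~\ref{thm:state}(i) holds. A set $K\subset\bS$ is bounded if and only if $N$ is bounded on $K$, and if and only if $\sup_{x\in K}\|x\|_T<\infty$ for some $T>0$. If $\sup_{x\in K}\|x\|_T\to0$ as $T\to0$, then $K$ is relatively compact.
\end{proposition}

\begin{proof}
If $x^n\to x$, then $\tau(x^n)\to\tau(x)$ by strict monotonicity, and so $d(x^n,x)\to0$. The converse and the description of bounded sets are immediate from the definitions. If $x^n$ is Cauchy, then $\tau(x^n)$ has a limit $\tau>0$ and $x^n$ is Cauchy for $\|\cdot\|_{\tau/2}$. By \eqref{e:deriv}, the limit is a smooth solution, and its maximal extension lies in $\bS$. The compactness criterion follows from \eqref{e:deriv} and the Arzel\`a--Ascoli theorem on the intervals $[\eps,T]$.

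For $x\in\bS$ one has $\|\CF(x_\eps)\|_t\le\|x\|_{t+\eps}$, while $x_{t+\eps}\to x_t$ locally uniformly in $t>0$. Hence
\begin{equation}\label{e:dense}
\CF(x_\eps)\to x\qquad\text{as }\eps\to0\;.
\end{equation}
This gives density and, with Lemma~\ref{lem:Linfty}, separability. Finally, $X\in\St$ lies in $\CC^{0,\eta}$, so that $t^\sigma|\CP_tX|_\infty\to0$. Since $\hat\beta>\eta$, the claim about $\St$ follows from \ref{S1}.
\end{proof}

\subsection{Gauge transformations}

\begin{proposition}\label{prop:action}
There is a unique continuous left action $\GG\times\bS\to\bS$ such that $\CF(X)^g=\CF(X^g)$ for smooth $X$ and $g$.
\end{proposition}

The action is defined by letting $g$ evolve along with the flow. Suppose that a smooth path $u=(b,\phi)$ solves $\partial_tu=\CV(u)+\dd_u\vartheta$, and let $h$ be a smooth path in $\GG^\infty$. Since $\CV$ is covariant,
\begin{equation}\label{e:transf}
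\partial_t(u^h)=\CV(u^h)+\dd_{u^h}\big(h\vartheta h^{-1}-(\partial_th)h^{-1}\big)\;.
\end{equation}
Therefore $u^h$ solves \eqref{e:flow} provided that
\begin{equation}\label{e:hODE}
\partial_th=h\vartheta-(\dv b^h)h\;.
\end{equation}
On expanding $\dv b^h$ and writing $f=\vartheta-\dv b$, this becomes
\begin{equation}\label{e:h}
\partial_th=\Delta h-(\partial_jh)h^{-1}\partial_jh+h[b_j,h^{-1}\partial_jh]+hf\;.
\end{equation}

\begin{lemma}\label{lem:h}
For every $R\ge1$ there is $T_R\in(0,1]$ with the following property. Let $T\le T_R$ and $g\in\GG$ with $|g|_{\CC^\nu}\le R$. Let $b,f$ be smooth on $(0,T]\times\T^3$, with values in $\g^3$ and $\g$, and suppose that $t^\sigma|b_t|_\infty+t^{2\sigma}|f_t|_\infty$ is bounded by $R$ and vanishes as $t\to0$. Then \eqref{e:h} has a unique solution with $h_0=g$ and $\sup_{t\le T}(|h_t|_\infty+t^\sigma|\nabla h_t|_\infty)<\infty$. It is smooth and $G$-valued for $t>0$, it is a Lipschitz function of $(g,b,f)$ for these norms, and
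\begin{equation}\label{e:hbound}
|h_t-\CP_tg|_\infty+t^{1/2}|\nabla(h_t-\CP_tg)|_\infty\lesssim_Rt^\nu\;.
\end{equation}
\end{lemma}

\begin{proof}
Replace $h^{-1}$ by the transpose $h^*$ and solve among matrix-valued functions. The stated norm of $\CP g$ is $\lesssim|g|_{\CC^\nu}$. On a ball for this norm, the nonlinearity at time $s$ is bounded and Lipschitz into $L^\infty$, with constant $\lesssim_Rs^{-2\sigma}$. For $k=0,1$,
\[
\int_0^t(t-s)^{-k/2}s^{-2\sigma}\,\dd s\lesssim t^{\nu-k/2}\;.
\]
The Duhamel map therefore has Lipschitz constant $\lesssim_RT^{\nu/2}$. This gives existence, uniqueness, Lipschitz dependence and \eqref{e:hbound}, and smoothness follows by bootstrapping. Equation \eqref{e:h} is the harmonic map flow into $G$ with additional terms tangent to $G$. So $h$ is $G$-valued if $g$ is smooth and $b,f$ vanish near $t=0$. Such data are dense.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:action}]
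Given $x=(a,\phi)\in\bS$ and $g\in\GG$, let $h$ be given by Lemma~\ref{lem:h} with $b=a$ and $f=0$. Then $t\mapsto x_t^{h_t}$ solves \eqref{e:flow}, and we let $x^g$ be its maximal extension. Since $g\in\CC^{0,\nu}$, one has $t^\sigma|\nabla\CP_tg|_\infty\to0$. By \eqref{e:hbound}, also $t^\sigma|\nabla h_t|_\infty\to0$, so $x^g\in\bS$. Joint continuity follows from Lemma~\ref{lem:h}. If $x=\CF(X)$ with $X$ and $g$ smooth, then $h$ is smooth up to $t=0$, and so $x^g=\CF(X^g)$. The group law and uniqueness follow by density.
\end{proof}

\subsection{Estimates on gauge transformations}\label{sec:recover}

\begin{lemma}\label{lem:recover}
Let $x\sim y$ in $\bS$, and put $\tau=\tau(x)\wedge\tau(y)$ and $\omega(t)=\|x\|_t+\|y\|_t$. Then $y=x^g$ for some $g\in\GG$, and every such $g$ satisfies
\begin{equation}\label{e:modulus}
|g(p)-g(q)|\lesssim\omega(r^2)\,r^\nu\;,\qquad r=|p-q|\le\sqrt\tau\;.
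\end{equation}
\end{lemma}

\begin{proof}
Let $a,a'$ be the connection components of $x,y$. On $(0,\tau]$, solve the ODEs $\partial_tk=k\dv a$ and $\partial_tk'=k'\dv a'$ with $k_\tau=k'_\tau=1$. By \eqref{e:transf}, $u=x^k$ and $u'=y^{k'}$ are trajectories of $\CE$. The sets $\{l\in\GG^\infty:u_t^l=u'_t\}$ are non-empty because $x\sim y$. They are compact in the uniform topology, since $\dd l=lb_t-b'_tl$ for the connection components $b,b'$ of $u,u'$. They decrease as $t\downarrow0$ by uniqueness and covariance of $\CE$. Hence some $l$ belongs to all of them.

The path $h=(k')^{-1}lk$ satisfies $x^h=y$ on $(0,\tau]$, and
\begin{equation}\label{e:twoODE}
\dd h=ha-a'h\;,\qquad\partial_th=h\dv a-(\dv a')h\;.
\end{equation}
By \eqref{e:deriv}, $|\nabla h_t|_\infty\lesssim\omega(t)t^{-\sigma}$ and $|\partial_th_t|_\infty\lesssim\omega(t)t^{-\sigma-1/2}$. The second bound is integrable, so $h_t$ has a uniform limit $g$ as $t\to0$, with $|h_t-g|_\infty\lesssim\omega(t)t^{\nu/2}$. Then \eqref{e:modulus} follows from
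\[
|g(p)-g(q)|\le2|g-h_{r^2}|_\infty+r|\nabla h_{r^2}|_\infty\;.
\]
We also get $|h_t-g|_{\CC^\nu}\lesssim\omega(t)$: for $r^2\ge t$ use the uniform bound on $h_t-g$, and for $r^2<t$ bound the increments of $h_t$ and $g$ separately. Thus $g\in\GG$ and $h_t\to g$ in $\GG$. Letting $t\to0$ in $\CF(x_t)^{h_t}=\CF(y_t)$ and using \eqref{e:dense} gives $x^g=y$.

Now let $g$ be any element with $x^g=y$. By \eqref{e:hODE}, the path $h$ that defines $x^g$ solves the second equation in \eqref{e:twoODE} for small times. It is therefore of the form $(k')^{-1}lk$ with $l$ as above, and the same estimates apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:state}(iii)--(iv)]
By construction $x^g\sim x$, so (iii) follows from Lemma~\ref{lem:recover}. If $x^n$ and $y^n=(x^n)^{g_n}$ converge, then $\tau(x^n)\wedge\tau(y^n)$ is bounded below and $\sup_n(\|x^n\|_t+\|y^n\|_t)\to0$ as $t\to0$. By \eqref{e:modulus}, $|g_n(p)-g_n(q)|=o(|p-q|^\nu)$ uniformly in $n$. Hence $(g_n)$ is relatively compact in $\CC^\nu$, and so in $\GG$. Finally, $\omega(\tau)\lesssim\tau^{-\nu/2}$ and $G$ is bounded, so \eqref{e:modulus} yields $|g|_{\CC^\nu}\lesssim\tau^{-\nu/2}$.
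\end{proof}

\section{Gauge orbits}\label{sec:orbits}

We now prove Theorem~\ref{thm:orbits}. Call $\omega\colon(0,1]\to[0,R]$ an \emph{$R$-modulus} if it is non-decreasing and $\omega(0+)=0$, and set
\[
\bar\omega(t)=t^{\nu/2}+t^\sigma+t^\sigma\int_t^1\omega(s)s^{-1-\sigma}\,\dd s\;.
\]
Then $\bar\omega\lesssim_R1$ and $\bar\omega(0+)=0$. The main step is the following gauge fixing result.

\begin{proposition}\label{prop:lift}
Let $R\ge1$, let $\omega$ be an $R$-modulus, and let $z\in\CZ$.
\begin{enumerate}[label=(\alph*)]
\item If $t^\sigma\dist(z_t,[0])\le\omega(t)$ on $(0,1]$, then $\CK_t(z)\lesssim_R\omega(t)$ on $(0,1]$. Moreover $z=\pi x$ for some $x\in\bS$ with $t^\sigma|x_t|_\infty\lesssim_R\bar\omega(t)$ on an interval $(0,T']$ that depends only on $R$.
\item If $\CK_t(z)\le\omega(t)$ on $(0,1]$, then $t^\sigma\dist(z_t,[0])\lesssim_R\bar\omega(t)$ on $(0,1]$.
\end{enumerate}
\end{proposition}

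We use two preliminary facts.

\begin{lemma}\label{lem:caloric}
For $z\in\CZ$, $T>0$ and $X\in z_T$, there is a smooth solution to $\partial_tu=\CV(u)$ on $(0,\infty)$ with $u_T=X$ and $u_t\in z_t$ for all $t$.
\end{lemma}

\begin{proof}
Pick $Y\in z_{T/2}$ and $g\in\GG^\infty$ with $(\CE_{T/2}Y)^g=X$. The trajectory started from $Y^g$ at time $T/2$ extends the one started from $X$ at time $T$. Now iterate.
\end{proof}

\begin{lemma}\label{lem:Uhl}
If $|F_A|_\infty+|\Phi|_\infty\le M$, then $\dist([(A,\Phi)],[0])\lesssim_M1$.
\end{lemma}

\begin{proof}
By Uhlenbeck's compactness theorem \cite{Uhl82}, any sequence of connections on $\T^3$ with curvatures bounded in $L^4$ has a subsequence that is bounded in $W^{1,4}\subset L^\infty$ after gauge transformations of class $W^{2,4}\subset C^1$. These can be approximated in $C^1$ by smooth ones. The claim follows by contradiction.
\end{proof}

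\begin{proof}[Proof of Proposition~\ref{prop:lift}]
(a) Choose $T\le1$ with $4R^2T^\nu\le c_0$. For $t\le1$ put $s=(t\wedge T)/2$, and pick $X\in z_{t-s}$ with $|X|_\infty\le2\omega(t)s^{-\sigma}$. Then $s|X|_\infty^2\le c_0$. By Lemma~\ref{lem:Linfty}, $Y^{(t)}=\CF_sX\in z_t$ satisfies
\[
|\nabla^kY^{(t)}|_\infty\lesssim_R\omega(t)t^{-\sigma-k/2}\;,\qquad k\le2\;.
\]
This gives the bound on $\CK_t(z)$, as well as $|\CV(Y^{(t)})|_\infty\lesssim_R\omega(t)t^{-\sigma-1}$.

Let $u=(b,\phi)$ be given by Lemma~\ref{lem:caloric} with $u_1=Y^{(1)}$. Since $|\CV|$ is gauge invariant, $|\partial_tu_t|_\infty\lesssim_R\omega(t)t^{-\sigma-1}$. Integrating from $t$ to $1$ yields $|u_t|_\infty\lesssim_R\bar\omega(t)t^{-\sigma}$. Next, $\DD_i\DD_jF_{ji}=0$ and $\B(v\otimes v)=0$, so that $\DD_i\partial_tb_i=-\B(\partial_t\phi\otimes\phi)$. In other words,
\[
\partial_t\dv b=-[b_i,\partial_tb_i]-\B(\partial_t\phi\otimes\phi)\;.
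\]
The right-hand side is $\lesssim_R\omega(t)t^{-2\sigma-1}$, whence $|\dv b_t|_\infty\lesssim_R\bar\omega(t)t^{-2\sigma}$. We can thus apply Lemma~\ref{lem:h} with $g=1$ and $f=-\dv b$. The path $x=u^h$ solves \eqref{e:flow} on some interval $(0,T']$, and $t^\sigma|\nabla h_t|_\infty\lesssim_Rt^{\nu/2}$ by \eqref{e:hbound}. This proves~(a).

(b) Let $T=T(R)\le1$ be small. For $t\in[T,1]$, the claim is Lemma~\ref{lem:Uhl}. In particular, Lemma~\ref{lem:caloric} provides $u=(b,\phi)$ with $|u_T|_\infty\lesssim_R1$. For $t\le T$,
\[
m:=\sup_{s\in[t/2,t]}\big(t^{1/2}|\phi_s|_\infty+t|F_{b_s}|_\infty\big)\lesssim t^{\nu/2}\omega(t)\;,
\]
so $m\le1$ if $T$ is small enough. Lemma~\ref{lem:Bernstein} then gives $|\partial_tb_t|_\infty\lesssim mt^{-3/2}\lesssim\omega(t)t^{-\sigma-1}$. Integrating from $t$ to $T$ bounds $b_t$. The bound on $\phi_t$ holds by assumption, since $\omega\lesssim_R\bar\omega$.
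\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
The group $\GG^\infty$ acts by isometries for the uniform distance, so $\dist$ is a pseudometric. If $X^{g_n}\to X'$ uniformly, then the $g_n$ are uniformly Lipschitz. Any limit point $g$ satisfies $\dd g=gA-A'g$, so it is smooth and $X^g=X'$. Hence $\dist$ is a metric, and $D$ is a metric on $\bO$.

Clearly $\pi(\bS)\subset\bO$, and equality holds by Proposition~\ref{prop:lift}(a). To see that $\pi$ is continuous, let $x^n\to x$, $z^n=\pi x^n$, $z=\pi x$ and $T<T_x$. For $t\le T$ one has $t^\sigma\dist(z^n_t,z_t)\le\|x^n-x\|_T$. By Lemma~\ref{lem:Linfty}, if $\dist(z_t,[0])+\dist(z^n_t,z_t)<M$, then $\dist(z^n_{t+s},z_{t+s})\lesssim\dist(z^n_t,z_t)$ for $s\le c_0M^{-2}$. Since $\dist(z_t,[0])$ is bounded on $[T,1]$, finitely many such steps cover this interval. Thus $D(z^n,z)\to0$. It follows that $\bO$ is separable and, by Theorem~\ref{thm:state}(iii), that $\bS/\GG\to\bO$ is a continuous bijection.

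Let $z^n$ be Cauchy in $\bO$. Then $\omega(t)=\sup_n\sup_{s\le t}s^\sigma\dist(z^n_s,[0])$ is an $R$-modulus for some $R$. By Propositions~\ref{prop:lift}(a) and~\ref{prop:space}, $z^n=\pi x^n$ for a relatively compact sequence $x^n$. Hence $z^n$ has a subsequence that converges in the quotient topology, and therefore for $D$. This proves completeness. Applied to subsequences of a convergent sequence, it also shows that $\bO\to\bS/\GG$ is continuous, which proves~(i).

A set $K\subset\bO$ is bounded if and only if each of its points satisfies the assumption of Proposition~\ref{prop:lift}(a) with a common $R$. By the previous paragraph, it is relatively compact if and only if they do so with a common modulus. Parts (ii) and (iii) now follow from Propositions~\ref{prop:lift} and~\ref{prop:space}, on replacing $\bar\omega$ by its running supremum.
\end{proof}

\section{Non-existence of a gauge group on \texorpdfstring{$\St$}{S}}\label{sec:nogo}

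Theorem~\ref{thm:nogo} rests on the following example. Note that $\sigma<\frac13$ for the exponents of Section~\ref{sec:notation}.

\begin{proposition}\label{prop:example}
If $\g$ is non-Abelian or acts non-trivially on $\V$, then there are $g\in\GG$ and $x\in\St$ such that $0^g\in\St$ and $\int_{\T^3}(x^g)_t$ is unbounded as $t\to0$.
\end{proposition}

Choose $H\in\g$ and $v\in E$ with $Hv\ne0$, where $v$ lies either in the first copy of $\g$ or in $\V$. Since $\hat\beta<0$, we can fix $\gamma\in(\max\{\alpha,\nu,\frac13\},\frac12)$ such that $\bar\delta:=(3-2\gamma+\beta)/2<\delta$. Take integers $L_n$ with $L_0=1$ and $L_n^{1-2\gamma}\ge2^nL_{n-1}$, and define functions in $\CC^\gamma(\T^3)$ by
\[
w(p)=\sum_{n\ge1}L_n^{-\gamma}\cos(2\pi L_np_1)\;,\qquad\tilde w(p)=\sum_{n\ge1}L_n^{-\gamma}\sin(2\pi L_np_1)\;.
\]
Set $g=\exp(wH)\in\GG$, $X=(\partial_1\tilde w)v$ and $Y=(-(\dd w)H,0)$.

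\begin{lemma}
One has $X,Y\in\St$, $\CF_tX=\CP_tX$ and $0^g=\CF(Y)$.
\end{lemma}

\begin{proof}
Both distributions lie in $\CC^{\gamma-1}$. The line integrals of the connection components of $\CP_tX$ and $\CP_tY$ are multiples of increments of $\CP_t\tilde w$ and $\CP_tw$, so they are $\lesssim|\ell|^\gamma$. Moreover $\mathcal N_t(X)$ is a constant tensor times $\partial_1((\CP_t\partial_1\tilde w)^2)$. The derivative of a wave of frequency at most $2L_n$ has $\CC^\beta$ norm $\lesssim L_n^{1+\beta}$. Expanding the square therefore gives
\[
|\mathcal N_t(X)|_{\CC^\beta}\lesssim\sum_{m\le n}(L_mL_n)^{1-\gamma}L_n^{1+\beta}e^{-tL_n^2}\lesssim t^{-\bar\delta}\;,
\]
and likewise for $Y$. Hence $X,Y\in\St$ by \ref{S2}. The nonlinearity of \eqref{e:flow} vanishes on $\CP X$ and $\CP Y$. Finally, $e_t=\exp((\CP_tw)H)$ solves \eqref{e:h} with $b=0$ and $f=0$, so $(0^g)_t=0^{e_t}=\CP_tY$.
\end{proof}

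\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $x=\CF(X)$, let $h$ be the path that defines $x^g$, and put $r=h-e$. Both $h$ and $e$ satisfy \eqref{e:hbound}, so $|r_t|_\infty+t^{1/2}|\nabla r_t|_\infty\lesssim t^\nu$. Since $(\partial_je)e^*=(\partial_j\CP_tw)H$ has mean zero, an integration by parts gives
\[
\int(\partial_jh)h^*=\int\big((\partial_je)r^*-r\,\partial_je^*+(\partial_jr)r^*\big)=O\big(t^{\nu-\sigma}+t^{2\nu-1/2}\big)\;.
\]
Both exponents are positive because $\sigma<\frac13$. Also $|h_tx_t-e_tx_t|_\infty\lesssim t^{\nu-\sigma}$ for the linear action of $G$ on $E$. Therefore
\[
\int(x^g)_t=I(t)+o(1)\;,\qquad I(t)=\int(\partial_1\CP_t\tilde w)\exp\big((\CP_tw)H\big)v\;.
\]
Take $L=L_n$, $t=L^{-2}$ and $c=e^{-4\pi^2}L^{-\gamma}$. Then $\CP_tw=u+c\cos(2\pi Lp_1)$ and $\CP_t\tilde w=\tilde u+c\sin(2\pi Lp_1)$, where $|u|_\infty\lesssim1$ and $|\partial_1u|_\infty+|\partial_1\tilde u|_\infty\lesssim L_{n-1}$. Hence
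\begin{align*}
I(t)&=2\pi Lc\int\cos(2\pi Lp_1)\,e^{uH}\big(v+c\cos(2\pi Lp_1)Hv\big)+O(L_{n-1}+Lc^3)\\
&=\pi Lc^2\int e^{uH}Hv+O(L_{n-1}+Lc^3)\;.
\end{align*}
In the second line we used $\int\cos(2\pi jLp_1)e^{uH}=O(L_{n-1}/L)$ for $j=1,2$. We may scale $H$ at the outset so that $|e^{uH}Hv-Hv|\le\frac12|Hv|$ for all $n$. Since $Lc^2\gtrsim2^nL_{n-1}$ and $c\to0$, we conclude that $|I(L_n^{-2})|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Let $g,x$ be as in Proposition~\ref{prop:example}. Since $0\sim0^g\in\St$, there is $\gamma\in\Gamma$ with $\gamma\cdot0=0^g$. Take a net $k_i\to\gamma$ in $\GG^\infty$. After passing to a subnet, $k_i(0)\to g(0)l$ for some $l\in G$.

By \eqref{e:modulus}, the stabiliser of $0$ in $\GG$ consists of the constants. The map $k\mapsto(0^k,k(0))$ from $\GG$ to $\bS\times G$ is thus injective. It is continuous and proper by Theorem~\ref{thm:state}, hence a homeomorphism onto its image. It follows that $k_i\to gl$ in $\GG$, so that $\gamma\cdot y=y^{gl}$ for every $y\in\St'$. Taking $y=x^{l^{-1}}\in\St$ shows that $x^g\in\St'$. By \ref{S1}, $x^g\notin\St$.
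\end{proof}

\section{Stochastic heat equation}\label{sec:SHE}

From now on we use the exponents of Section~\ref{sec:notation}, so that $\sigma\in(\frac14,\frac3{10})$. Fix $R\ge1$ and put $T=1/(2R)$. For a deterministic smooth $y\colon(0,2T]\times\T^3\to E$, let
\[
\tn y=\sup_{t\le2T}\max_{2j+k\le4}t^{\sigma+j+k/2}|\partial_t^j\nabla^ky_t|_\infty\;.
\]
If $N(x),N(x')\le R$, then $\tn x\lesssim_R1$ and $\tn{x-x'}\lesssim\|x-x'\|_{2T}$ by \eqref{e:deriv}. We need to control the following objects, the first two of which are linear in $y$:
\[
M_{t,r}=y_{t+r}\diamond\CP_r\Psi_t\;,\qquad W_t(y)=\int_0^t\CP_{t-s}M_{s,0}\,\dd s\;,\qquad\mathfrak m_t(y)=\int_0^T|M_{t,r}|_{\CC^{-1/4}}\,\dd r\;.
\]
Pathwise estimates give non-integrable singularities in both integrals.

\begin{proposition}\label{prop:SHE}
For all small $\kappa>0$ there is $\kappa'>0$ such that
\[
\E|W(y)|_{\CC^{\kappa'}([0,T],\CC^{\eta+1/2-3\kappa})}+\E\sup_{t\le T}t^{-\kappa'}\mathfrak m_t(y)\lesssim\tn y\;.
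\]
\end{proposition}

\begin{lemma}\label{lem:M}
Let $\tn y\le1$, $|f|_{L^2}\le1$ and $t,t',r\in[0,T]$. Then, with $\|\cdot\|$ the norm of $L^2(\P)$,
\[
\|\langle M_{t,r},f\rangle\|\lesssim(t+r)^{-\sigma}\;,\qquad\|\langle M_{t,r}-M_{t',r},f\rangle\|\lesssim r^{-2}|t-t'|^{1/2}\;.
\]
\end{lemma}

\begin{proof}
By the It\^o isometry, $\|\langle\nabla\CP_r\Psi_t,f\rangle\|\lesssim|f|_{L^2}$ and $\|\langle\CP_r\Psi_t,f\rangle\|\le t^{1/2}|f|_{L^2}$. Applying these with $f$ multiplied by $y_{t+r}$ and by $\nabla y_{t+r}$ respectively gives the first bound. For the second, use in addition that $\|\langle\nabla^k\CP_r(\Psi_t-\Psi_{t'}),f\rangle\|\lesssim r^{-k/2}|t-t'|^{1/2}|f|_{L^2}$ and $|\nabla^k(y_{t+r}-y_{t'+r})|_\infty\le|t-t'|r^{-\sigma-1-k/2}$ for $k=0,1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:SHE}]
Assume $\tn y=1$. Let $\Delta_\lambda$ be the Littlewood--Paley block at dyadic frequency $\lambda\ge1$. For $s\le1$, the kernel of $\Delta_\lambda\CP_s$ has $L^2$ norm $\lesssim\lambda^{3/2}e^{-cs\lambda^2}$. For $t'<t$, write
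\[
W_t-W_{t'}=\int_{t'}^t\CP_{t-s}M_{s,0}\,\dd s+(\CP_{t-t'}-1)W_{t'}\;.
\]
By Lemma~\ref{lem:M}, uniformly in $p\in\T^3$,
\begin{align*}
\|\Delta_\lambda(W_t-W_{t'})(p)\|&\lesssim\lambda^{\frac32}\int_{t'}^te^{-c(t-s)\lambda^2}s^{-\sigma}\,\dd s+|t-t'|^\kappa\lambda^{\frac32+2\kappa}\int_0^{t'}e^{-c(t'-s)\lambda^2}s^{-\sigma}\,\dd s\\
&\lesssim|t-t'|^\kappa\lambda^{2\sigma-\frac12+2\kappa}\;.
\end{align*}
Here we used $e^{-cu}\lesssim u^{-(1-\sigma-\kappa)}$ in the first integral and $e^{-cu}\lesssim u^{-(1-\sigma)}$ in the second. Since $W$ is Gaussian, Besov embedding and Kolmogorov's criterion give the bound on $W$.

Interpolating the two bounds of Lemma~\ref{lem:M} gives
\[
\|\Delta_\lambda(M_{t,r}-M_{t',r})(p)\|\lesssim\lambda^{3/2}r^{-\sigma-4\kappa}|t-t'|^\kappa\;.
\]
Since $M_{0,r}=0$, the same argument yields $\E\sup_{t\le T}t^{-\kappa/2}|M_{t,r}|_{\CC^{-2}}\lesssim r^{-\sigma-4\kappa}$ for each $r$. Pathwise, we have $|M_{t,r}|_\infty\lesssim r^{-2\sigma-1/2}|\Psi_t|_{\CC^\eta}$. From $|f|_{\CC^{-1/4}}\lesssim|f|_{\CC^{-2}}^{1/8}|f|_\infty^{7/8}$, H\"older's inequality and \ref{S3}, we obtain
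\[
\E\sup_{t\le T}t^{-\kappa/16}|M_{t,r}|_{\CC^{-1/4}}\lesssim r^{-\frac{15}8\sigma-\frac7{16}-\frac\kappa2}\;.
\]
This is integrable for small $\kappa$, because $\sigma<\frac3{10}$.
\end{proof}

\section{The stochastic Yang--Mills--Higgs equation}\label{sec:SYMH}

In this section we prove Theorem~\ref{thm:Markov}(i). Its local version is as follows.

\begin{proposition}\label{prop:local}
There is $T'=T'(R)\in(0,T]$ such that, for every $x\in\bS$ with $N(x)<R$, one can define a random time $\zeta_x\in(0,T]$ and a process $X^x\in\CC([0,\zeta_x],\bS)\cap\CC((0,\zeta_x],\St)$ with $X^x(0)=x$ and the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every $c>0$,
\[
\lim_{\eps\to0}\sup_{N(x)<R}\P\Big[\zeta_x\le\eps\ \text{ or }\ \sup_{t\le\eps}\|X^x(t)-x_{t+\cdot}\|_{T'}>c\Big]=0\;.
\]
\item If $x^n\to x$ in $\bS$, then $X^{x^n}$ extends to $[0,\zeta_x]$ with probability tending to one. It converges to $X^x$ in probability in $\CC([0,\zeta_x],\bS)$, and in $\CC([\eps,\zeta_x],\St)$ for every $\eps>0$.
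\item If $x\in\St$, then $X^x$, as well as its extension in (b), coincides with $\Lambda(x)$.
\end{enumerate}
\end{proposition}

\subsection{Perturbations of the deterministic flow}

Continuity of $X^x$ at time zero will come from the next lemma.

\begin{lemma}\label{lem:perturb}
There is $T'=T'(R)\in(0,T]$ with the following property. Let $N(x)\le R$, $t\in(0,T]$, $\psi\in\St$ and $v\in\CC^{0,\hat\beta}$. Put $M_r=x_{t+r}\diamond\CP_r\psi$ and suppose that
\[
\epsilon:=\Theta(\psi)+|v|_{\CC^{\hat\beta}}+\int_0^T|M_r|_{\CC^{-1/4}}\,\dd r\le1\;.
\]
Then $Y=x_t+\psi+v\in\St$ satisfies $\|\CF(Y)-x_{t+\cdot}\|_{T'}\lesssim_R\epsilon$.
\end{lemma}

\begin{proof}
Let $\mu=\max\{\frac14,-\hat\beta\}$. By \eqref{e:param} and $\sigma\in(\frac14,\frac3{10})$, we have $4\sigma-1\le\mu<1-2\sigma<2\sigma$. Put $q_s=x_{t+s}+\CP_s\psi$, so that $|\nabla^kq_s|_\infty\lesssim_Rs^{-\sigma-k/2}$. The function $w=\CF(Y)-q$ solves
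\[
w_s=\CP_sv+\int_0^s\CP_{s-r}\Big(\CP_r\psi\,\partial\CP_r\psi+M_r+q_r\diamond w_r+w_r\partial w_r+Q(q_r+w_r)-Q(x_{t+r})\Big)\dd r\;.
\]
We solve this equation in the norm $\sup_{s\le T'}\max_{k=0,1}s^{(\mu+k)/2}|\nabla^kw_s|_\infty$, which is finite for short times by \ref{S1}.

The contributions of $v$ and $\CP\psi\,\partial\CP\psi$ to $|\nabla^kw_s|_\infty$ are $\lesssim\epsilon s^{(\hat\beta-k)/2}$, since $\int_0^s(s-r)^{(\beta-k)/2}r^{-\delta}\dd r\lesssim s^{(\hat\beta-k)/2}$. For $M$, use the $\CC^{-1/4}$ norm on $[0,s/2]$ and the bound $|M_r|_\infty\lesssim_R\epsilon r^{-2\sigma-1/2}$ on $[s/2,s]$. This gives $\epsilon s^{-k/2}(s^{-1/8}+s^{1/2-2\sigma})$. These three terms therefore have norm $\lesssim_R\epsilon$.

On bounded sets, $q\diamond w+w\partial w$ is Lipschitz in $w$ into $L^\infty$ with constant $\lesssim_Rr^{-\sigma-\mu/2-1/2}$, which is integrable. After integration its Lipschitz constant is $\lesssim_R(T')^{\nu/2}$. The cubic term has Lipschitz constant $\lesssim_Rr^{-3\sigma}$ and is $\lesssim_R\epsilon r^{-3\sigma}$ at $w=0$, so integration produces a factor $(T')^{1-3\sigma}$. For small $T'$ we thus have a contraction whose fixed point has norm $\lesssim_R\epsilon$. Since $\mu/2\le\sigma$ and $s^\sigma|\CP_s\psi|_\infty\lesssim\epsilon$, the claim follows.
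\end{proof}

\subsection{Solution theory}

We work with the regularity structure \cite{Hai14} and the BPHZ model of \cite[Sec.~5]{CCHS24}. As there, $\hD^{\gamma,\rho}_a$ denotes the space of modelled distributions of order $\gamma$, lowest degree $a$ and exponent $\rho$ at $t=0$ which vanish for $t\le0$, and $\CG$ is convolution with the heat kernel. We recall the following from \cite[Secs.~5.2--5.3 and App.~A]{CCHS24}, where $\kappa>0$ is small and $\gamma\in(\frac32+2\kappa,2)$.
\begin{itemize}
\item Under multiplication in these spaces, the exponents $\rho$ add (Lem.~A.3).
\item If $f$ has positive order and $\rho>-2$, then $f$ has a reconstruction $\mathcal Rf\in\CC^{\rho\wedge a}$. The map $\CG$ raises the order and $\rho$ by $2-\kappa$, and yields a small factor on short time intervals if one gives up part of this gain (Thms.~A.2 and~A.5).
\item If $\rho\le-2$, one can instead supply $\omega\in\CC^{\rho\wedge a}$ that agrees with the reconstruction of $f$ away from $t=0$. The resulting integral $\CG^\omega f$ has exponent $(\rho\wedge a)+2-\kappa$, provided this exceeds $-2$. It reconstructs to the heat kernel convolved with $\omega$, and it is locally Lipschitz in $f$, $\omega$ and the model (Lem.~A.4).
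\item $\Psi$ has a lift $\bPsi\in\hD^{\gamma,-1/2-2\kappa}_{-1/2-2\kappa}$. There is an input $\omega_0\in\CC^{-2-\kappa}$ for $\bPsi\partial\bPsi$ whose convolution $W^0$ with the heat kernel lies in $\CC^{\kappa'}([0,1],\CC^{-\kappa})$ and vanishes at $t=0$. The model and $\omega_0$ are limits in probability of their mollified versions (Lemmas~5.17 and~5.18).
\end{itemize}
The last item is stated there for a truncated heat kernel. The two versions of $\Psi$ differ by a smooth function vanishing for $t\le0$, which we absorb into $\bPsi$.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
\emph{The fixed point problem.} The Taylor lift of $x$ on $(0,T]$ lies in $\hD^{\gamma,\eta}_0$, with norm $\lesssim\tn x$. Extend $W(x)$ by zero to negative times and put $\omega(x)=(\partial_t-\Delta)W(x)$. By Proposition~\ref{prop:SHE}, $\omega(x)\in\CC^{\eta-3/2-3\kappa}$. For $t>0$ it equals $x\diamond\Psi$, which is the reconstruction of $x\diamond\bPsi$ because $x$ takes values in the polynomial sector. With $\mathring C$ the finite part of the counterterm, consider
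\begin{equation}\label{e:FP}
\begin{split}
\mathbf Y&=\CG^{\omega_0}(\bPsi\partial\bPsi)+\CG^{\omega(x)}(x\diamond\bPsi)+\CG\mathbf H\;,\qquad\mathbf X=x+\bPsi+\mathbf Y\;,\\
\mathbf H&=(x+\bPsi)\diamond\mathbf Y+\mathbf Y\partial\mathbf Y+\mathbf X^3+\mathring C\mathbf X-Q(x)\;.
\end{split}
\end{equation}
The non-integrable term $x\partial x$ is absent because $x$ solves \eqref{e:flow}.

We solve for $\mathbf Y\in\hD^{\gamma,\hat\beta}_{-5\kappa}$. The first two terms have exponents at least $-5\kappa$ and $\eta+\frac12-4\kappa$, which exceed $\hat\beta$ for small $\kappa$. All terms of $\mathbf H$ have order at least $\gamma-\frac32-2\kappa>0$ and lowest degree at least $-\frac32-7\kappa$. The exponents of $x\diamond\mathbf Y$, $\bPsi\diamond\mathbf Y$, $\mathbf Y\partial\mathbf Y$ and of the remaining terms are respectively at least
\[
\eta+\hat\beta-1\;,\qquad\hat\beta-\tfrac32-2\kappa\;,\qquad2\hat\beta-1\;,\qquad3\eta\;.
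\]
All of these exceed $-2$ by \eqref{e:param}. Hence \eqref{e:FP} is a contraction on a short time interval, and its solution is locally Lipschitz in the inputs.

Let $K(x)$ be the sum of the norms of the model, $\bPsi$, $\omega_0$ and $W^0$, and of the two random variables in Proposition~\ref{prop:SHE} for $y=x$. The family $\{K(x):N(x)<R\}$ is tight. Let $\zeta_x$ be an existence time that is valid for all $x'$ with $N(x')<R$ and all inputs of size at most $K(x)+1$. For $t\in(0,\zeta_x]$, define
\[
X^x(t)=(\mathcal R\mathbf X)(t)=x_t+\Psi_t+v_t\;,\qquad v=W^0+W(x)+(\partial_t-\Delta)^{-1}\mathcal R\mathbf H\;.
\]
The distribution $\mathcal R\mathbf H$ has regularity above $-2$ and vanishes for $t<0$. The last term of $v$ is therefore H\"older continuous in space-time and vanishes at $t=0$. After decreasing $\kappa'$, we get $v\in\CC([0,\zeta_x],\CC^{0,\hat\beta})$ and $|v_t|_{\CC^{\hat\beta}}\lesssim_{R,K(x)}t^{\kappa'}$. By \ref{S2} and \ref{S3}, $X^x\in\CC((0,\zeta_x],\St)$.

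\emph{Proof of (a).} Lemma~\ref{lem:perturb} with $\psi=\Psi_t$ and $v=v_t$ gives, as soon as the right-hand side is small,
\[
\|X^x(t)-x_{t+\cdot}\|_{T'}\lesssim_{R,K(x)}\Theta(\Psi_t)+t^{\kappa'}\;.
\]
Since $\Theta(\Psi_t)\to0$ as $t\to0$ and $K(x)$ is tight, this proves (a). With \eqref{e:dense}, it also gives continuity in $\bS$ at $t=0$.

\emph{Proof of (b).} We have $\tn{x^n-x}\to0$, so $W(x^n)\to W(x)$ and $\omega(x^n)\to\omega(x)$ in probability by linearity. With probability tending to one, \eqref{e:FP} for $x^n$ is therefore solvable on $[0,\zeta_x]$, and $v^n\to v$ in $\CC([0,\zeta_x],\CC^{\hat\beta})$ in probability. By \ref{S2}, this gives convergence in $\St$, and hence in $\bS$, uniformly on $[\eps,\zeta_x]$. On $[0,\eps]$, use (a) for both $x^n$ and $x$, together with $\|x^n_{t+\cdot}-x_{t+\cdot}\|_{T'}\le\|x^n-x\|_{2T}$. Closeness in $\|\cdot\|_{T'}$ to a point of the compact set $\{x_{t+\cdot}:t\in[0,T]\}$ implies closeness for $d$, uniformly over that set. This proves~(b).

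\emph{Proof of (c).} Let first $x=\CF(X)$ with $X$ smooth. Then $x-\CP X=(\partial_t-\Delta)^{-1}(x\partial x+Q(x))$. Moreover $\omega(x)$ is the classical product $x\diamond\Psi$, which has regularity above $-2$ and so equals the canonical reconstruction. Hence \eqref{e:FP} is the fixed point problem of \cite[Sec.~5.2]{CCHS24} for $\mathbf X$, with the smooth function $x-\CP X$ moved out of the remainder. For the mollified models, its reconstruction therefore solves \eqref{e:SYMH}. Removing the mollification shows that $X^x=\Lambda(x)$ for as long as both are defined. Since $X^x$ is locally bounded in $\St$ at positive times, $\Lambda(x)$ cannot explode first. For general $x\in\St$, approximate in $\St$ by smooth configurations and use (b) and \ref{S4} in the same way.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Markov}(i)}

To pass to maximal solutions, we use an elementary criterion.

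\begin{lemma}\label{lem:survive}
Let $T^*>0$ be a predictable time and let $Z$ be a continuous adapted process on $[0,T^*)$ with values in a separable metric space. Suppose that for every open ball $O$ there is $\eps>0$ such that, for all $t\ge0$,
\[
\P[T^*>t+\eps\mid\FF_t]\ge\tfrac12\qquad\text{on }\{t<T^*,\ Z(t)\in O\}\;.
\]
Then, almost surely on $\{T^*<\infty\}$, $Z(t)$ eventually leaves every ball as $t\uparrow T^*$.
\end{lemma}

\begin{proof}
Fix $O$ and a rational $q$, and let $m_t=\P[T^*>q\mid\FF_t]$. Since $T^*$ is predictable, $m_t\to0$ as $t\uparrow T^*$ on the event $\{q-\eps<T^*\le q\}$. But $m_t\ge\frac12$ at every rational $t\in(q-\eps,T^*)$ with $Z(t)\in O$. On this event such times therefore do not accumulate at $T^*$, and by continuity neither do any times with $Z(t)\in O$. It remains to vary $q$ and $O$ over countable sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Markov}(i)]
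Let $x\in\St$. The explosion time of $\Lambda(x)$ in $\St$ is announced by exit times from balls. By the flow property and Proposition~\ref{prop:local}(a),(c), Lemma~\ref{lem:survive} applies to $\Lambda(x)$ viewed in $\bS$. Hence $\Lambda(x)\in\bS^\sol$, with the same explosion time.

For $x\in\bS$, let $x^n\in\St$ converge to $x$ in $\bS$. Along a subsequence of any given subsequence, the convergence in Proposition~\ref{prop:local}(b) holds almost surely. Let $\Omega_\eps\in\FF_\eps$ be the event that $\Lambda_\eps(x^n)$ converges in $\St$ along this subsequence. It contains $\{\zeta_x\ge\eps\}$. By \ref{S4} and the independence of the future noise, $\Lambda_{\eps,\cdot}(\Lambda_\eps(x^n))$ converges in probability in $\St^\sol$ on $\Omega_\eps$.

Letting $\eps\to0$, we see that $\Lambda(x^n)$ converges in probability in $\bS^\sol$. On $\{\zeta_x\ge\eps\}$, the limit $\Lambda(x)$ equals $X^x$ on $[0,\eps]$ and $\Lambda_{\eps,\cdot}(X^x(\eps))$ afterwards. It is thus independent of the sequence and has the stated properties, being adapted as a limit of adapted processes. Finally, a map into a metric space that is defined on a dense subset, and has a limit at every point, has a unique continuous extension.
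\end{proof}

\section{Markov process on gauge orbits}\label{sec:Markov}

We first recall the construction in \cite[Sec.~7]{CCHS24}. A c\`adl\`ag adapted process $X$ in $\St$ with lifetime $T^*$ is \emph{generative} if there are stopping times $0=\varsigma_0\le\varsigma_1\le\dots$ increasing to $T^*$ such that the following hold.
\begin{itemize}
\item On $[\varsigma_j,\varsigma_{j+1})$ one has $X=\Lambda_{\varsigma_j,\cdot}(X(\varsigma_j))$, and $X(\varsigma_{j+1})\sim\Lambda_{\varsigma_j,\varsigma_{j+1}}(X(\varsigma_j))$.
\item If $T^*<\infty$, then $\inf_{Y\sim X(t)}\bar\Sigma(Y,0)\to\infty$ as $t\uparrow T^*$, where $Y$ ranges over $\St$ and $\bar\Sigma$ is $\Sigma$ with slightly stronger exponents.
\end{itemize}
The time $T^*$ is predictable. By \cite[Thm.~7.5]{CCHS24} and its proof, a generative process can be constructed measurably from any $x\in\St$ and the noise, and the law of $\pi X$ for a generative $X$ depends only on $\pi X(0)$.

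The definition and the flow property have two consequences. A process which obeys the first item with finitely many jumps, up to a stopping time at which it lies in $\St$, can be prolonged to a generative process. Also, a generative process shifted by a stopping time is generative conditionally on the past.

\begin{lemma}\label{lem:sol}
If $X$ is generative, then $\pi X\in\bO^\sol$ almost surely, with explosion time $T^*$.
\end{lemma}

\begin{proof}
The process $Z=\pi X$ is continuous on $[0,T^*)$. Let $O$ be a ball in $\bO$. By Theorem~\ref{thm:orbits}(iii), there is $R$ such that every $z\in O$ has a representative with $N<R$. If $z\in\OO$, this representative is of the form $x^g$ with $x\in\St$ and $g\in\GG$. Approximating $g$ by smooth maps, we find a representative $y\in\St$ with $N(y)<R$.

A generative process from $y$ may follow $\Lambda(y)$ up to any stopping time before its explosion, and all these processes have lifetimes with the same law. By Proposition~\ref{prop:local}(a),(c), this lifetime exceeds some $\eps=\eps(R)>0$ with probability at least $\frac12$. Applying this to the shifted process $X(t+\cdot)$ verifies the assumption of Lemma~\ref{lem:survive}.
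\end{proof}

The Borel $\sigma$-algebra of $\bO^\sol$ is generated by evaluations, and $\OO\to\bO$ is continuous. We therefore obtain a well-defined law $\P^z$ on $\bO^\sol$ for each $z\in\OO$.

For $x\in\bS$, we define a process $X$ as follows. It equals $\Lambda(x)$ up to the time $\varsigma_1=1\wedge\inf\{t:d(\Lambda_t(x),x)\ge1\}$. Since $\Lambda_{\varsigma_1}(x)\in\St$, we can continue it as a generative process. We keep the notation $\varsigma_j$ and $T^*$. By Lemma~\ref{lem:sol}, $\pi X\in\bO^\sol$.

\begin{lemma}\label{lem:couple}
If $x^n\in\St$ converges to $x$ in $\bS$, then $\P^{\pi x^n}$ converges weakly to the law of $\pi X$.
\end{lemma}

\begin{proof}
Choose bounded stopping times $\rho_k\uparrow T^*$ with $\rho_k<T^*$ and $\rho_k\le\varsigma_k$, and a sequence $(g_i)$ in $\GG^\infty$ that is dense in $\GG$. Fix $k$. We construct a generative process $X^n$ from $x^n$, driven by the same noise as $X$.

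Between the times $\varsigma_j\le\rho_k$, it follows $\Lambda$. If it reaches such a time $\varsigma_j$, $j\ge1$, at the point $y^n$, it jumps to $(y^n)^{g_i}\in\St$, where $i$ is the first index with
\[
d\big((y^n)^{g_i},X(\varsigma_j)\big)<\inf_ld\big((y^n)^{g_l},X(\varsigma_j)\big)+1/n\;.
\]
We stop this procedure at $\rho_k$, or earlier if $d(X^n,X)$ reaches $1$, and prolong the result to a generative process. No explosion occurs before we stop, since explosion of $\Lambda$ in $\St$ is also explosion in $\bS$.

We claim that $\sup_{t\le\rho_k}d(X^n(t),X(t))\to0$ in probability, and argue by induction on $j$. If $X^n(\varsigma_j)\to X(\varsigma_j)$, then Theorem~\ref{thm:Markov}(i) and the independence of the future noise give uniform convergence until $\varsigma_{j+1}\wedge\rho_k$. On $\{\varsigma_{j+1}\le\rho_k\}$, they also give $y^n\to y:=\Lambda_{\varsigma_j,\varsigma_{j+1}}(X(\varsigma_j))$. By Theorem~\ref{thm:state}(iii), $X(\varsigma_{j+1})=y^g$ for some $g\in\GG$. By Theorem~\ref{thm:state}(ii), the infimum above is at most $d((y^n)^g,y^g)$, which tends to zero. This proves the claim.

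Now let $k=k_n$ tend to infinity sufficiently slowly. Since $\pi$ is continuous and $X([0,\rho_k])$ is relatively compact, $\pi X^n\to\pi X$ in probability in $\bO^\sol$. The law of $\pi X^n$ is $\P^{\pi x^n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Markov}(ii)--(iii)]
Let $z=\pi x\in\bO$ and let $z^n\in\OO$ converge to $z$. By Theorem~\ref{thm:orbits}(i), $\pi$ is the quotient map of a continuous group action, so it is open. Hence $z^n=\pi x^n$ with $x^n\to x$. As in the proof of Lemma~\ref{lem:sol}, we may take $x^n\in\St$. By Lemma~\ref{lem:couple}, $\P^{z^n}$ converges to the law of $\pi X$. This law thus depends neither on the sequence nor on the representative $x$, and we call it $\P^z$. The resulting family is the unique continuous extension from the dense set $\OO$.

The process $X$ lies in $\St$ on $(0,T^*)$. If $\rho$ is a stopping time, then on $\{0<\rho<T^*\}$ the process $X(\rho+\cdot)$ is generative conditionally on $\FF_\rho$. Its projection therefore has conditional law $\P^{\pi X(\rho)}$. On $\{\rho=0\}$ the same holds because $\FF_0$ is trivial. This is the strong Markov property.

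Finally, $D(Z(t),\pi0)\to\infty$ as $t\uparrow T^*$ on $\{T^*<\infty\}$, because $Z\in\bO^\sol$. Part~(iii) now follows from Theorem~\ref{thm:orbits}(ii).
\end{proof}

\appendix

\section{A derivative estimate for the flow without DeTurck term}\label{app:Bernstein}

Estimates of the following type are classical for geometric flows, cf.\ \cite{HT04}. We include a proof because we need linear dependence on $m$.

\begin{lemma}\label{lem:Bernstein}
Let $u=(b,\phi)$ be a smooth solution to $\partial_su=\CV(u)$ on $[t/2,t]$, and suppose that $t^{1/2}|\phi|+t|F|\le m\le1$ there. Then $|\partial_tb_t|_\infty\lesssim mt^{-3/2}$.
\end{lemma}

\begin{proof}
The equation is invariant under $u\mapsto\lambda u(\lambda^2s,\lambda p)$. We may thus work on a rescaled torus and on the time interval $[0,1]$, with $|\phi|+|F|\le m$. Let $\Box=\partial_s-\DD_j\DD_j$ and $J_i=\B(\DD_i\phi\otimes\phi)$. For any field $S$ in a representation of $G$, the identities $[\DD_i,\DD_j]=F_{ij}$ and $\partial_sb_i=\DD_jF_{ji}-J_i$ give
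\[
\Box\DD_iS=\DD_i\Box S+2F_{ij}\DD_jS-J_iS\;.
\]
Write $*$ for multilinear expressions with constant coefficients. Using $\Box\phi=0$ and the Bianchi identity, we obtain
\begin{align*}
\Box\DD\phi&=F*\DD\phi+\phi*\phi*\DD\phi\;,\\
\Box F&=F*F+\phi*\phi*F+\DD\phi*\DD\phi\;,\\
\Box\DD F&=F*\DD F+\phi*\phi*\DD F+F*\phi*\DD\phi+\DD\phi*\DD^2\phi\;.
\end{align*}
With $L=\partial_s-\Delta$, one has $L|S|^2=2\langle S,\Box S\rangle-2|\DD S|^2$. Hence
\[
L|\phi|^2=-2|\DD\phi|^2\;,\qquad L|\DD\phi|^2\le-2|\DD^2\phi|^2+C|\DD\phi|^2\;.
\]
For large $C'$, the function $s|\DD\phi|^2+C'|\phi|^2$ is a subsolution. By the maximum principle, $|\DD\phi|\lesssim m$ on $[\frac12,1]$. On that interval,
\[
L|F|^2\le-2|\DD F|^2+Cm^2\;,\qquad L|\DD F|^2\le C\big(|\DD F|^2+|\DD^2\phi|^2+m^2\big)\;.
\]
Therefore $L\big((s-\frac12)|\DD F|^2+C'(|F|^2+|\DD\phi|^2)\big)\lesssim m^2$ for large $C'$, and $|\DD F|\lesssim m$ at $s=1$. The claim follows from the formula for $\partial_sb$.
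\end{proof}

\section{Symbolic index}

\begin{center}
\begin{tabular}{lll}
\toprule
Symbol & Meaning & Section\\
\midrule
$\sigma,\nu$ & The exponents $-\eta/2$ and $1+\eta$ & 1.3\\
$\CE,\CF$ & YMH flow without and with DeTurck term & 1.3\\
$\GG$ & Closure of $\GG^\infty$ in $\CC^\nu(\T^3,G)$ & 1.3\\
$\St,\Lambda$ & State space and solution map of \cite{CCHS24} & 1.3\\
$\CZ$ & Flows of smooth orbits on $(0,\infty)$ & 1.3\\
$\bS,\pi$ & Space of flows and its projection to $\CZ$ & 1.4\\
$\bO,D,\CK_t$ & Orbit space, its metric, and the curvature observable & 1.4\\
$\|\cdot\|_T,\tau,N,d$ & Weighted norm, time scale, size and metric on $\bS$ & 2.1\\
$W,\mathfrak m$ & Products of a flow with the stochastic heat equation & 5\\
\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{BCHZ26}

\bibitem[BCHZ26]{BCHZ26} B.~Bringmann, S.~Cao, M.~Hairer and W.~Zhao. Construction of the 2D non-Abelian Yang--Mills--Higgs measure via stochastic quantisation. arXiv:2611.03640.

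\bibitem[CC23]{CC23} S.~Cao and S.~Chatterjee. The Yang--Mills heat flow with random distributional initial data. \emph{Comm. Partial Differential Equations} \textbf{48} (2023).

\bibitem[CC24]{CC24} S.~Cao and S.~Chatterjee. A state space for 3D Euclidean Yang--Mills theories. \emph{Comm. Math. Phys.} \textbf{405} (2024). arXiv:2111.12813.

\bibitem[CCHS22]{CCHS22} A.~Chandra, I.~Chevyrev, M.~Hairer and H.~Shen. Langevin dynamic for the 2D Yang--Mills measure. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{136} (2022). arXiv:2006.04987.

\bibitem[CCHS24]{CCHS24} A.~Chandra, I.~Chevyrev, M.~Hairer and H.~Shen. Stochastic quantisation of Yang--Mills--Higgs in 3D. \emph{Invent. Math.} \textbf{237} (2024). arXiv:2201.03487.

\bibitem[CG13]{CG13} N.~Charalambous and L.~Gross. The Yang--Mills heat semigroup on three-manifolds with boundary. \emph{Comm. Math. Phys.} \textbf{317} (2013).

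\bibitem[Che22]{Che22} I.~Chevyrev. Norm inflation for a non-linear heat equation with Gaussian initial conditions. arXiv:2205.14350.

\bibitem[CKM26]{CKM26} I.~Chevyrev, T.~Klose and A.~Mohamed. A PDE approach to the 2D Yang--Mills measure. arXiv:2607.22236.

\bibitem[CS26]{CS26} I.~Chevyrev and H.~Shen. Uniqueness of gauge covariant renormalisation of stochastic 3D Yang--Mills--Higgs. \emph{Arch. Ration. Mech. Anal.} \textbf{250} (2026). arXiv:2503.03060.

\bibitem[Gro16]{Gro16} L.~Gross. The Yang--Mills heat equation with finite action. arXiv:1606.04151.

\bibitem[Gro17]{Gro17} L.~Gross. Stability of the Yang--Mills heat equation for finite action. arXiv:1711.00114.

\bibitem[Hai14]{Hai14} M.~Hairer. A theory of regularity structures. \emph{Invent. Math.} \textbf{198} (2014).

\bibitem[HT04]{HT04} M.-C.~Hong and G.~Tian. Asymptotical behaviour of the Yang--Mills flow and singular Yang--Mills connections. \emph{Math. Ann.} \textbf{330} (2004).

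\bibitem[Lyo91]{Lyo91} T.~Lyons. On the nonexistence of path integrals. \emph{Proc. Roy. Soc. London Ser. A} \textbf{432} (1991).

\bibitem[Oh14]{Oh14} S.-J.~Oh. Gauge choice for the Yang--Mills equations using the Yang--Mills heat flow and local well-posedness in $H^1$. \emph{J. Hyperbolic Differ. Equ.} \textbf{11} (2014).

\bibitem[OT22]{OT22} S.-J.~Oh and D.~Tataru. The Yang--Mills heat flow and the caloric gauge. \emph{Ast\'erisque} \textbf{436} (2022).

\bibitem[Uhl82]{Uhl82} K.~Uhlenbeck. Connections with $L^p$ bounds on curvature. \emph{Comm. Math. Phys.} \textbf{83} (1982).

\end{thebibliography}

\end{document}
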